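\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\clI}{\mathcal{I}}
\newcommand{\Psh}{\widehat{\mathcal{I}}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Type}{Type}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}
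\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\begin{document}

\title{Computads for strongly cartesian monads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine when the computads of a strongly cartesian monad on presheaves
  over a direct category form a presheaf category. They do so if and only if
  they form a cartesian closed category, and if and only if every automorphism
  of a computad that fixes a type also fixes the generators used in that type.
  The monad may have equations, infinite arities, and operations whose inputs
  have higher dimension than their output. We deduce that the presheaf and
  cofibrancy theorems of Markakis for generalised signatures hold without his
  bound on the dimension of arities, and we turn Batanin's sufficient condition
  on the slices of a globular operad into a necessary and sufficient one.
  Finally, we show by examples that the hypothesis on the monad cannot be
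  dropped.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Free higher dimensional structures are built in stages. At each stage, one picks
a boundary in the structure obtained so far and adjoins a generator filling it.
The record of those choices is called a \emph{computad} or
\emph{polygraph}~\cite{street,burroni,batanin98}. Computads and
generator-preserving maps form a category, and one would like it to be a
category of presheaves. Every computad is then glued out of a fixed collection
of shapes, as a semi-simplicial set is glued out of simplices.

This holds for strict $2$-categories~\cite{cj} and fails for strict
$3$-categories~\cite{mz}. The failure comes from the Eckmann--Hilton argument.
If $\alpha$ and $\beta$ are $2$-dimensional generators whose sources and targets
are the identity of one object, then $\alpha\circ\beta=\beta\circ\alpha$. The
automorphism exchanging $\alpha$ and $\beta$ therefore fixes their composite,
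which can serve as the source and target of a $3$-dimensional generator.

Markakis~\cite{markakis} proved that computads form a presheaf category for every
monad presented by a \emph{generalised signature} over a direct category $\clI$.
Such a signature has no equations, and the inputs of a function symbol must have
dimension at most that of its output. In this paper, we remove both restrictions
and show that symmetries like the one above are the only obstruction that can
appear. We consider an arbitrary \emph{strongly cartesian} monad $T$ on
presheaves over $\clI$. This class contains the monads of generalised signatures
and all globular operads. A \emph{type} in a computad is a possible boundary for
a new generator, and its \emph{support} is the set of generators it depends on.
A \emph{symmetry} of a type is an automorphism of the computad that fixes the
type and moves some generator of its support. Our main result,
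Theorem~\ref{thm:main}, states that the following are equivalent:
\begin{itemize}
  \item no type in any $T$-computad has a symmetry,
  \item the functors of types are familially representable,
  \item $T$-computads form a presheaf category,
  \item $T$-computads form a cartesian closed category.
\end{itemize}
No finiteness is assumed of $\clI$ or of $T$.

In this generality, terms have no normal forms, and one cannot argue by induction
on their dimension, since a term may be built out of terms of higher dimension.
In Section~\ref{sec:computads}, we therefore describe computads by an
elimination rule and show that they are the usual cell complexes. In
Section~\ref{sec:shapes}, we show that, in the absence of symmetries, isomorphism
classes of shapes of terms form a $T$-algebra. The elimination rule then assigns
a shape to every term, and that assignment automatically respects the equations
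of $T$. The main theorem follows in Section~\ref{sec:presheaves}.

The rest of the paper contains applications. In Section~\ref{sec:signatures}, we
show that for signatures with arbitrary arities, computads form a presheaf
category and coincide with the cofibrant algebras. In Section~\ref{sec:operads},
we give an exact criterion for globular operads in terms of their slices.
Appendix~\ref{sec:other} shows that the main theorem is false for general monads,
and even for cartesian ones.

\subsection*{Related Work}

Batanin~\cite{batanin02} showed that the computads of a globular operad form a
presheaf category when its \emph{slices} are strongly regular theories, and that
the converse holds when the slices are normalised. Henry~\cite{henry} studied
classes of computads for strict $\omega$-categories. He showed that their cells
are familially represented by \emph{polyplexes} exactly when the latter have no
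automorphisms, and applied this to non-unital computads. His criterion is the
closest precedent of ours. He expressed the hope of extending it to finitary
strongly cartesian monads over a direct category, with computads in the sense of
Shulman~\cite{nlab}. Theorem~\ref{thm:main} and Remark~\ref{rmk:local} provide
that extension, without finitarity. We do not treat the further variant that he
mentions, in which sorts have automorphisms.

The presheaf property has also been proved for weak
$\omega$-categories~\cite{dean}, for precategories~\cite{fm,araujo} and for
computads with invertible generators~\cite{bcm}. For finitary monads on sets, the
link between familial representability and the absence of symmetries is due to
Carboni and Johnstone~\cite{cj} and to Szawiel and Zawadowski~\cite{sz}, from
whom we take the word \emph{rigid}. Our definition of computad is modelled on the
inductive types of~\cite{dean} and on Garner's treatment of cofibrant
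replacement~\cite{garner}. Supports appear in~\cite{makkai,markakis}. The
presheaf of shapes resembles the universe of Hofmann and Streicher~\cite{hs}, and
our proof that symmetries obstruct cartesian closure adapts the arguments
of~\cite{mz,cheng}.

\subsection*{Notation}

Throughout, $\clI$ is a small category with an ordinal-valued function $\dim$ on
its objects that strictly increases along non-identity morphisms. Its objects are
called \emph{sorts}, and $\Psh$ is its category of presheaves. We write $\bbD^i$
for the presheaf represented by $i$, and $\partial\bbD^i$ for its subpresheaf of
non-identity morphisms. We identify $x\in X_i$ with a morphism $\bbD^i\to X$. The
\emph{faces} of $x$ are the elements $\delta^*x$, and those with $\delta\neq\id$
are \emph{proper}. A \emph{type} of sort $i$ in $X$ is an element of
\[ \Type_i X=\Psh(\partial\bbD^i,X), \]
and the \emph{boundary} $\partial x$ is the type obtained by restricting $x$. The
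category of elements $\el X$ has arrows $\delta:\delta^*x\to x$. Colimits indexed
by $x\in X$ are taken over it. For a functor $P$ on $\el X$ and $g:Y\to X$, we
write $g^*P$ for the restriction of $P$ to $\el Y$. A set-valued functor is
\emph{familially representable} when it is a small coproduct of representable
functors.

\section{Monads and their computads}\label{sec:computads}

In this section, we define computads and their supports, and compare our
definition with the usual one. We start with an arbitrary accessible monad $T$ on
$\Psh$. Its category of algebras $\Alg_T$ is complete and cocomplete, and we
denote the free algebra functor by $F$.

\begin{definition}\label{def:computad}
  An \emph{algebra with generators} is an algebra $C$ with sets $V_i^C$ and
  functions $V_i^C\to C_i$. A \emph{lifting rule} on a morphism of algebras
  $q:X\to C$ assigns to every $v\in V_i^C$ and every $a\in\Type_iX$ with
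  $qa=\partial v$ an element $\ell(v,a)\in X_i$ such that
  \begin{align*}
    \partial\ell(v,a)&=a & q\ell(v,a)&=v.
  \end{align*}
  We call $C$ a \emph{computad} when for all such $q$ and $\ell$, there is a
  unique section $s$ of $q$ in $\Alg_T$ with $s(v)=\ell(v,s\partial v)$ for every
  generator $v$.
\end{definition}

A morphism of algebras with generators is a morphism of algebras together with
compatible functions between the sets of generators. Computads span a full
subcategory $\Comp_T$. Elements of a computad $C$ are called \emph{terms}, and
$V^C$ is the set of all its generators. The definition has two immediate
consequences.
\begin{itemize}
  \item[(E1)] A subalgebra of $C$ that contains a generator whenever it contains
    its boundary is all of $C$, because its inclusion carries a lifting rule.
    Taking equalisers, two morphisms of algebras out of $C$ are equal if they
    agree on every generator on whose boundary they agree. In particular, a
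    morphism of computads is determined by its action on generators.
  \item[(E2)] Let $f:C\to A$ be a morphism to an algebra with generators, and
    $\ell$ a lifting rule on $q:X\to A$. There is a unique morphism of algebras
    $h:C\to X$ with $qh=f$ and $h(v)=\ell(fv,h\partial v)$. This follows by
    pulling $q$ and $\ell$ back along $f$.
\end{itemize}
Given $a\in\Type_iC$, let $C[a]$ be the pushout of
$F\partial\bbD^i\to F\bbD^i$ along $a$. Its generators are those of $C$ and the
new element of sort $i$.

\begin{lemma}\label{lem:colimits}
  If $C$ is a computad, then so is $C[a]$. Morphisms $C[a]\to D$ correspond to
  pairs of a morphism $f:C\to D$ and a generator of $D$ with boundary $fa$. The
  category $\Comp_T$ is cocomplete, and colimits are computed on the underlying
  algebras and on the sets of generators.
\end{lemma}
\begin{proof}
  Given a lifting rule on $q:X\to C[a]$, we get $h:C\to X$ from (E2). The
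  required section is the unique extension of $h$ sending the new generator $v$
  to $\ell(v,ha)$. Given a diagram of computads $C_k$, let $A$ be the colimit of
  the algebras, equipped with the colimits of the sets of generators. For a
  lifting rule on $q:X\to A$, the morphisms $h_k:C_k\to X$ of (E2) form a cocone
  by uniqueness, and they induce the unique required section. The universal
  properties follow from those in $\Alg_T$ and $\Set$.
\end{proof}

It follows that every cell complex of the maps $F\partial\bbD^i\to F\bbD^i$ is a
computad. For example, $FX$ is a computad generated by the elements of $X$.

\paragraph{Strongly cartesian monads}
A monad $T$ is \emph{strongly cartesian}~\cite{bmw} when its unit $\eta$ and
multiplication $\mu$ are cartesian natural transformations, and each functor
$(T-)_i$ is familially representable:
\[ (TX)_i\cong\coprod_{p\in(T1)_i}\Psh(B_p,X). \]
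Such a monad is accessible and preserves pullbacks. We assume from now on that
$T$ is strongly cartesian. We call $p$ an \emph{operation} and $B_p$ its
\emph{arity}, and we write $p(x)$ for the value of $(p,x)\in TA$ in an algebra
$A$. Faces are given by $\delta^*(p,x)=(\delta^*p,xB_\delta)$ for certain maps
$B_\delta:B_{\delta^*p}\to B_p$. We fix an infinite regular cardinal $\lambda$
greater than the number of morphisms of $\clI$ and the number of elements of
each arity.

As $\eta$ and $\mu$ are cartesian, they induce isomorphisms of representing
objects. So the arity of $\eta(x)$ is $x:\bbD^i\to X$, and if $w:B_p\to TX$ has
values $(q_b,x_b)$, then the arity of $\mu(p,w)$ is the colimit of the
$x_b:B_{q_b}\to X$ over $b\in B_p$. These identifications commute with faces.
A functor $P$ from $\el X$ to a cocomplete category extends to $\el TX$ by
\[ P^\sharp(p,x)=\colim_{b\in B_p}P(x(b)). \]
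The right hand side is a cocontinuous functor of $x\in\Psh/X$. Hence there are
canonical isomorphisms
\begin{align}\label{eq:sharp}
  \eta^*P^\sharp&\cong P &
  \mu^*P^\sharp&\cong P^{\sharp\sharp} &
  (Tg)^*P^\sharp&\cong(g^*P)^\sharp
\end{align}
for $g:Y\to X$.

We will often use \emph{structural induction} on the terms of a computad. Suppose
that a property holds for $p(x)$ whenever it holds for all values of $x$, and
holds for a generator whenever it holds for its proper faces. Then it holds for
all terms. Indeed, the terms all of whose faces have the property form a
subalgebra to which (E1) applies.

\paragraph{Supports}
For a set $V$, let $W(V)_i$ be the set of functors from $\el\bbD^i$ to the poset
of subsets of $V$. Morphisms $X\to W(V)$ correspond to functors from $\el X$ to
that poset. If $P$ corresponds to the identity of $W(V)$, then $P^\sharp$
corresponds to a morphism $TW(V)\to W(V)$, which is an algebra structure
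by~\eqref{eq:sharp}. A morphism of algebras $A\to W(V)$ is thus an assignment of
subsets $S(t)\subseteq V$ to the elements of $A$ such that
$S(\delta^*t)\subseteq S(t)$ and $S(p(x))=\bigcup_bS(x(b))$.

\begin{lemma}\label{lem:support}
  For every computad $C$, there is a unique morphism of algebras
  $\supp:C\to W(V^C)$ such that for every generator $v$,
  \[ \supp v=\{v\}\cup\supp\partial v, \]
  where the support of a morphism of presheaves $X\to C$ is the union of the
  supports of its values. Moreover:
  \begin{enumerate}
    \item $\supp(ft)=f(\supp t)$ for every morphism of computads $f$,
    \item $\supp t$ has fewer than $\lambda$ elements,
    \item the relation $w\prec v$ given by $w\in\supp\partial v$ is well-founded.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The displayed formula defines a lifting rule on $C\times W(V^C)\to C$, which
  gives existence and uniqueness. The other statements follow by structural
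  induction. For the last one, use the property that every generator in
  $\supp t$ lies in the well-founded part of $\prec$.
\end{proof}

The \emph{rank} $\rk v=\sup\{\rk w+1:w\prec v\}$ is therefore defined, and it is
preserved by morphisms. Distinct generators are distinct as terms, since
otherwise each would precede the other. Morphisms of computads are thus the
morphisms of algebras that send generators to generators. We call a support
\emph{full} when it contains all generators.

\begin{lemma}\label{lem:injective}
  If $f:C\to D$ is injective on generators, then it is injective on terms, and
  its image consists of the terms supported in $f(V^C)$. If $f$ is bijective on
  generators, then it is invertible.
\end{lemma}
\begin{proof}
  Let $j:C\to\widetilde C$ be the partial map classifier of the underlying
  presheaf, and $\alpha:TC\to C$ the action. Let $u:T\widetilde C\to\widetilde C$
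  classify the partial map $(Tj,\alpha)$. Since $T$ preserves pullbacks and
  $\eta,\mu$ are cartesian, the maps $u\eta$, $u\mu$ and $u\circ Tu$ classify
  $(j,\alpha\eta)$, $(TTj,\alpha\mu)$ and $(TTj,\alpha\circ T\alpha)$. So $u$ is
  an algebra structure and $j$ is a morphism of algebras. Every type in
  $\widetilde C$ is a boundary, because a partial map out of $\partial\bbD^i$ is
  also one out of $\bbD^i$.

  Define a lifting rule on $D\times\widetilde C\to D$ as follows. For the
  generator $fv$ and the type $j\partial v$, choose $jv$. In all other cases,
  choose any element with the given boundary. We obtain $r:D\to\widetilde C$ with
  $rf=j$ by (E1), so $f$ is injective.

  Terms in the image are supported in $f(V^C)$ by Lemma~\ref{lem:support}. The
  converse follows by structural induction. It is clear for generators. If $p(x)$
  is supported in $f(V^C)$, then so are the values of $x$, so $x$ factors through
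  the monomorphism $f$, and $p(x)$ is in the image.
\end{proof}

\begin{proposition}\label{prop:cells}
  Every computad $C$ is a cell complex, whose cells are the generators attached
  in any well-order containing $\prec$. If $S\subseteq V^C$ is downwards closed
  under $\prec$, then the terms supported in $S$ form a computad $C_S$ with
  generators $S$.
\end{proposition}
\begin{proof}
  For the initial segments $S$ of such a well-order, we construct recursively
  computads $C_S$ with morphisms $C_S\to C$ that are the inclusion on generators.
  By Lemma~\ref{lem:injective}, $C_S$ consists of the terms supported in $S$. It
  therefore contains the boundary of the next generator $v$, and we let
  $C_{S\cup\{v\}}=C_S[\partial v]$. At limit stages we take colimits. The last
  morphism is invertible by the same lemma. Any downwards closed $S$ is an
  initial segment of such a well-order: list $S$ and then its complement, each in
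  order of rank.
\end{proof}

In particular, computads with fewer than $\lambda$ generators form a set up to
isomorphism. Call $T$ \emph{bounded} when no arity has elements of dimension
greater than that of its operation. In that case, structural induction shows that
$\supp t$ has no generators of dimension greater than that of $t$, so generators
can be attached in order of dimension. Hence $\Comp_T$ is equivalent to Batanin's
category of computads~\cite{batanin98} when $T$ is a globular operad, and to the
category of computads and variable-to-variable morphisms of~\cite{markakis} when
$T$ comes from a generalised signature.

\begin{definition}\label{def:rigid}
  A \emph{symmetry} of a type or term in a computad is an automorphism of the
  computad that fixes it and moves some generator of its support. A computad $C$
  is \emph{rigid} when no type in a computad that admits a morphism to $C$ has a
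  symmetry. The monad $T$ is \emph{rigid} when all its computads are.
\end{definition}

The definition only concerns types. The monad for strict $2$-categories, for
instance, is rigid although some of its $2$-dimensional terms have symmetries.

\section{Shapes of terms}\label{sec:shapes}

In this section, we assign a shape to every term of a rigid computad. The shape
of a face need not embed in the shape of the term, so we record the shapes of all
faces at once.

\begin{definition}\label{def:family}
  A \emph{family of shapes} over a presheaf $X$ in a computad $C$ consists of
  \begin{itemize}
    \item a functor $P:\el X\to\Comp_T$ and a cocone $\varepsilon_x:P(x)\to C$,
    \item for every $x\in X_i$, a term $\tau_x\in P(x)_i$ of full support, such
      that $P(\delta)(\tau_{\delta^*x})=\delta^*\tau_x$ for every
      $\delta:\delta^*x\to x$.
  \end{itemize}
  An \emph{isomorphism} of families is a natural isomorphism compatible with the
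  terms and the cocones.
\end{definition}

We write $\abs{P}$ for the colimit of a family, $\iota_x$ for the colimit
inclusions, and $\varepsilon_P:\abs P\to C$ for the induced morphism. The terms
$\iota_x\tau_x$ form a morphism of presheaves $\tau_P:X\to\abs P$, whose support
is full by Lemmas~\ref{lem:colimits} and~\ref{lem:support}.

Let $\Sh(C)_i$ be the set of isomorphism classes of families over $\bbD^i$ in
$C$. It is a set because each $P(x)$ has fewer than $\lambda$ generators.
Restriction makes $\Sh(C)$ a presheaf. A family $P$ over $X$ has a
\emph{classifying map} $X\to\Sh(C)$, which sends $x$ to the class of $x^*P$.

\begin{lemma}\label{lem:faces}
  Let $C$ be rigid and let $P$ be a family over $\bbD^k$ in $C$. For every
  non-identity $\delta:j\to k$, the only automorphism of $\delta^*P$ is the
  identity.
\end{lemma}
\begin{proof}
  We use induction on $\dim k$. If $\delta=\delta'\delta''$ with neither factor
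  an identity, apply the inductive hypothesis to $(\delta')^*P$. We may thus
  assume that no non-identity arrow of $\el\partial\bbD^k$ starts at $\delta$.

  Consider an automorphism of $\delta^*P$, and let $\sigma:P(\delta)\to P(\delta)$
  be its component at $\id_j$. By the inductive hypothesis for $\delta^*P$, its
  other components are identities. So $\sigma$ fixes the image of
  $P(\delta\gamma)\to P(\delta)$ pointwise for every non-identity $\gamma$. Let
  $Q$ be the restriction of $P$ to $\partial\bbD^k$. Taking $\sigma$ at $\delta$
  and identities elsewhere gives an automorphism of $Q$. The induced automorphism
  of $\abs Q$ fixes the type $\tau_Q$, which has full support. Since $\abs Q$
  maps to $C$, that automorphism is the identity, so
  $\iota_\delta\sigma=\iota_\delta$.

  Let $w$ be a generator of $P(\delta)$. If it is the image of a generator of
  some $P(\delta\gamma)$ with $\gamma\ne\id$, then $\sigma w=w$. Otherwise, no
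  arrow of the diagram $Q$ relates $w$ to another generator. As colimits are
  computed on generators, $w$ is then the only preimage of $\iota_\delta w$, and
  again $\sigma w=w$.
\end{proof}

\begin{lemma}\label{lem:descent}
  Let $C$ be rigid. Every morphism $X\to\Sh(C)$ classifies a family, and families
  with the same classifying map are isomorphic.
\end{lemma}
\begin{proof}
  Choose a representative $P^x$ of the image of each $x\in X$. For
  $\delta\neq\id$, there is an isomorphism
  $\varphi_{x,\delta}:P^{\delta^*x}\to\delta^*P^x$, which is unique by
  Lemma~\ref{lem:faces}. Let $\varphi_{x,\id}$ be the identity. Uniqueness gives
  the cocycle condition
  \[ \varphi_{x,\delta\gamma}
     =\gamma^*\varphi_{x,\delta}\circ\varphi_{\delta^*x,\gamma}. \]
  Let $P(x)=P^x(\id)$, with its given term and morphism to $C$. Let $P$ send
  $\delta:\delta^*x\to x$ to the composite
  \[ P^{\delta^*x}(\id)\xrightarrow{(\varphi_{x,\delta})_{\id}}
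     P^x(\delta)\longrightarrow P^x(\id). \]
  By the cocycle condition and naturality, $P$ is a family and the maps
  $(\varphi_{x,\delta})_{\id}$ form an isomorphism $x^*P\cong P^x$.

  If $P$ and $P'$ have the same classifying map, choose isomorphisms
  $\theta^x:x^*P\to x^*P'$. Lemma~\ref{lem:faces} gives
  $\delta^*\theta^x=\theta^{\delta^*x}$, so the components $\theta^x_{\id}$ form
  an isomorphism $P\cong P'$.
\end{proof}

A family $P$ over $X$ extends to a family $P^\sharp$ over $TX$, with
\begin{align*}
  P^\sharp(p,x)&=\abs{x^*P} &
  \tau_{(p,x)}&=p(\tau_{x^*P}) &
  \varepsilon_{(p,x)}&=\varepsilon_{x^*P}.
\end{align*}
The new terms have full support, and they are compatible with faces because
$\delta^*(p(y))=(\delta^*p)(yB_\delta)$ in every algebra. The
isomorphisms~\eqref{eq:sharp} commute with the cocones. They preserve the terms
by the unit and associativity laws of the algebras involved, so they are
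isomorphisms of families.

\begin{proposition}\label{prop:algebra}
  For rigid $C$, the presheaf $\Sh(C)$ has an algebra structure with the
  following property: if $x:B_p\to\Sh(C)$ classifies $P$, then $p(x)$ is the
  class of $(p,\id)^*P^\sharp$. The maps
  \begin{align*}
    \ev&:\Sh(C)\to C & f_*&:\Sh(D)\to\Sh(C)
  \end{align*}
  given by $\varepsilon_{\id}(\tau_{\id})$, and by composing the cocone with a
  morphism $f:D\to C$, are morphisms of algebras.
\end{proposition}
\begin{proof}
  Let $U$ be a family classified by the identity of $\Sh(C)$, and let
  $u:T\Sh(C)\to\Sh(C)$ classify $U^\sharp$. Then $u^*U\cong U^\sharp$ by
  Lemma~\ref{lem:descent}. The map $u\eta$ classifies $\eta^*U^\sharp\cong U$, so
  it is the identity. The maps $u\circ Tu$ and $u\mu$ classify the two ends of
  \[ (Tu)^*U^\sharp\cong(u^*U)^\sharp\cong U^{\sharp\sharp}\cong\mu^*U^\sharp, \]
  so they are equal. If $x$ classifies $P$, then $P\cong x^*U$, which gives the
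  description of $p(x)$. That description shows that $\ev$ and $f_*$ preserve
  operations.
\end{proof}

\begin{proposition}\label{prop:section}
  For rigid $C$, the morphism $\ev$ has a section $s_C$ in $\Alg_T$, such that
  $s_Cf=f_*s_D$ for every morphism of computads $f:D\to C$.
\end{proposition}
\begin{proof}
  We define a lifting rule on $\ev$. Let $v$ be a generator of sort $i$, and let
  $a$ be a type in $\Sh(C)$ over $\partial v$. It classifies a family $P$ over
  $\partial\bbD^i$, and $\varepsilon_P\tau_P=\partial v$. Extend $P$ to $\bbD^i$
  by
  \[ P(\id)=\abs P[\tau_P], \]
  taking for $\tau_{\id}$ the new generator, and for $\varepsilon_{\id}$ the
  extension of $\varepsilon_P$ that sends it to $v$. Let $\ell(v,a)$ be the class
  of this family, which does not depend on $P$ by Lemma~\ref{lem:descent}. Let
  $s_C$ be the resulting section. By construction,
  $f_*\ell(v,a)=\ell(fv,f_*a)$, so $s_Cf=f_*s_D$ by (E1).
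\end{proof}

It remains to show that these shapes are universal. Let $P$ be a family over $X$
in a rigid computad, so that each $P(x)$ is rigid too. The maps
$P(\delta^*x)\to P(x)$ make $x^*P$ into a family in $P(x)$. We call $P$
\emph{generic} when $s_{P(x)}(\tau_x)$ is the class of that family for every $x$.
By naturality of $s$, this condition is invariant under isomorphism, and it has
the following consequence.
\begin{itemize}
  \item[(G)] Let $P$ be generic and let $g:\abs P\to D$ be a morphism to a rigid
    computad. The family obtained from $P$ by replacing its cocone with
    $(g\iota_x)$ is classified by $s_D\,g\,\tau_P$.
\end{itemize}
Moreover, $P$ is generic exactly when every $x^*P$ is. So the classes of generic
families form a subpresheaf of $\Sh(C)$, and a family is generic exactly when its
classifying map lands in it.

\begin{lemma}\label{lem:generic}
  For rigid $C$, every value of $s_C$ is generic.
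\end{lemma}
\begin{proof}
  We first show that $P^\sharp$ is generic whenever $P$ is. Fix $(p,x)\in TX$,
  and put $Q=x^*P$ and $D=\abs Q=P^\sharp(p,x)$. Regard $Q$ as a family in $D$
  through the colimit inclusions. By (G), it is classified by $s_D\tau_Q$. Hence
  \[ s_D(\tau_{(p,x)})=s_D(p(\tau_Q))=p(s_D\tau_Q) \]
  is the class of $(p,\id)^*Q^\sharp$. This is $(p,x)^*P^\sharp$ regarded as a
  family in $D$, as required. It follows that generic classes form a subalgebra
  of $\Sh(C)$.

  By (E1), it remains to show that $\ell(v,a)$ is generic when $a$ classifies a
  generic family $P$ over $\partial\bbD^i$. Only the condition at $\id_i$ is new.
  Let $D=\abs P[\tau_P]$, with new generator $w$. By (G), $s_D\partial w$
  classifies $P$ regarded as a family in $D$. So $s_D(w)=\ell(w,s_D\partial w)$
  is the class of the extension of $P$ whose component $\varepsilon_{\id}$ is the
  identity of $D$. That is the condition at $\id_i$.
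\end{proof}

Given a morphism of presheaves $x:X\to C$ to a rigid computad, choose a family
$P$ classified by $s_Cx$. We write $\abs x$, $\bar x$ and $\varepsilon^x$ for
$\abs P$, $\tau_P$ and $\varepsilon_P$. The support of $\bar x$ is full, and
$\varepsilon^x\bar x=x$ because $s_C$ is a section of $\ev$.

\begin{proposition}\label{prop:universal}
  Let $C$ be rigid and $x:X\to C$ a morphism of presheaves.
  \begin{enumerate}
    \item If $x=fy$ for a morphism of computads $f:D\to C$, then there is an
      isomorphism $\abs y\cong\abs x$ taking $\bar y$ to $\bar x$.
    \item If $g,g':\abs x\to D$ are morphisms to a rigid computad and
      $g\bar x=g'\bar x$, then $g=g'\theta$ for an automorphism $\theta$ of
      $\abs x$ fixing $\bar x$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  If $Q$ is classified by $s_Dy$, then composing its cocone with $f$ gives a
  family classified by $f_*s_Dy=s_Cx$. That family is isomorphic to $P$ by
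  Lemma~\ref{lem:descent}, which proves the first statement. For the second, $P$
  is generic by Lemma~\ref{lem:generic}. By (G), the two families in $D$ obtained
  from $P$ using $g$ and $g'$ have the same classifying map. An isomorphism
  between them induces $\theta$.
\end{proof}

\section{Symmetries and presheaves}\label{sec:presheaves}

We can now prove the main theorem. We use a recognition theorem that goes back to
Bunge~\cite[Theorem~5.26]{kelly82}. Suppose that a locally small cocomplete
category has a small full subcategory whose representable functors preserve small
colimits and jointly reflect isomorphisms. Then the nerve functor to presheaves
on that subcategory is an equivalence.

\begin{theorem}\label{thm:main}
  For a strongly cartesian monad $T$ on presheaves over a small direct category,
  the following are equivalent:
  \begin{enumerate}
    \item $T$ is rigid,
    \item $\Type_i:\Comp_T\to\Set$ is familially representable for every sort $i$,
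    \item $\Comp_T$ is equivalent to a presheaf category,
    \item $\Comp_T$ is cartesian closed.
  \end{enumerate}
  When they hold, $\Comp_T$ is equivalent to the category of presheaves on a small
  direct category.
\end{theorem}
\begin{proof}
  $(1\Rightarrow2)$. Consider the category of pairs $(C,a)$ with $a\in\Type_iC$.
  By Proposition~\ref{prop:universal}(1), the pair $(\abs a,\bar a)$ is constant
  up to isomorphism on each connected component. It therefore admits a morphism
  to every object of the component. That morphism is unique by
  Proposition~\ref{prop:universal}(2), since $\bar a$ has full support and no
  symmetry. So every component has an initial object. The components form a set,
  as $\abs a$ has fewer than $\lambda$ generators. Hence $\Type_i$ is the
  coproduct of the functors represented by these initial objects.

  $(2\Rightarrow3)$. Write $\Type_i\cong\coprod_r\Comp_T(Q_r,-)$, with universal
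  types $b_r$. Following~\cite{henry}, we call the computads $Q_r[b_r]$
  \emph{plexes}, and we call the generator attached along $b_r$ their \emph{top}
  generator. By Lemma~\ref{lem:colimits}, evaluation at the top generators gives
  natural bijections
  \begin{equation}\label{eq:generators}
    \coprod_r\Comp_T(Q_r[b_r],C)\cong V_i^C.
  \end{equation}
  The right hand side preserves colimits. A coproduct of functions is bijective
  only if each of them is, so every summand preserves colimits too. The plexes of
  all sorts jointly reflect isomorphisms by Lemma~\ref{lem:injective}, and the
  recognition theorem applies.

  $(3\Rightarrow4)$. Presheaf categories are cartesian closed.

  $(4\Rightarrow1)$. Let $\sigma$ be an automorphism of $D$ fixing a type $a$.
  Let $E=D[a]$, with new generator $v$ and inclusion $j:D\to E$, and extend
  $\sigma$ to $E$ by $\sigma v=v$. Let $q:E\to E'$ be the coequaliser of $j$ and
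  $j\sigma$. Then $q\sigma=q$, as they agree on generators. Hence the morphisms
  \begin{align*}
    d&=\langle\id,\id\rangle:E\to E\times E &
    d'&=\langle\id,\sigma\rangle:E\to E\times E
  \end{align*}
  have the same composite with $E\times q$. By cartesian closure, $E\times q$ is
  the coequaliser of $E\times j$ and $E\times j\sigma$. The generator $dv$ is in
  the image of neither map, since its second projection $v$ is not in the image
  of $j$. As coequalisers are computed on generators, it is identified with no
  other generator, so $dv=d'v$. Taking supports, we get
  $d(\supp v)=d'(\supp v)$. For every $w\in\supp a$, there is thus a generator
  $w'$ with $dw=d'w'$. The two projections give $w=w'$ and $w=\sigma w'$, so
  $\sigma$ fixes $w$.

  For the last statement, define the dimension of a plex to be the rank of its
  top generator. The types $b_r$ found in the first step have full support, so
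  all other generators of a plex have smaller rank. A morphism of plexes that
  does not send the top generator to the top generator therefore strictly
  increases dimension. One that does is an identity, by~\eqref{eq:generators}.
\end{proof}

In particular, $\Comp_T$ is a presheaf topos as soon as it is an elementary
topos. For strict $n$-categories with $n\geq3$, the symmetry described in the
introduction recovers the theorem of Makkai and Zawadowski~\cite{mz}.

\begin{remark}\label{rmk:local}
  Let $\mathcal K$ be a full subcategory of $\Comp_T$ containing every computad
  that maps to one of its objects. The functors of types are familially
  representable on $\mathcal K$ exactly when no type in $\mathcal K$ has a
  symmetry, and the same statement holds for terms. Indeed, if there are no
  symmetries, then the objects of $\mathcal K$ are rigid, and the first step of
  the proof applies with $X=\partial\bbD^i$ or $X=\bbD^i$. Conversely, an
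  automorphism fixing a type or term fixes the morphism representing it, whose
  image contains the support. For terms of strict $\omega$-categories, this is a
  form of Henry's criterion.
\end{remark}

\begin{corollary}\label{cor:transfer}
  Let $\phi:S\to T$ be a cartesian morphism of strongly cartesian monads on
  $\Psh$. If $\Comp_T$ is a presheaf category, then so is $\Comp_S$.
\end{corollary}
\begin{proof}
  The left adjoint $\phi_!:\Alg_S\to\Alg_T$ preserves colimits and free algebras.
  By Proposition~\ref{prop:cells}, it sends an $S$-computad $C$ to a $T$-computad
  with the same generators. Since $\phi$ preserves arities, the unit
  $C\to\phi_!C$ preserves supports, by structural induction. A symmetry of a type
  in $C$ therefore gives a symmetry of its image in $\phi_!C$.
\end{proof}

\section{Signatures with unbounded arities}\label{sec:signatures}

An \emph{unbounded signature} $\Sigma$ is a well-ordered set of function symbols.
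Each symbol $f$ has a sort $i$, an arbitrary presheaf $B_f$ as its arity, and a
boundary $t_f\in\Type_i(M_{<f}B_f)$, where $M_{<f}$ is the monad of the preceding
symbols. An algebra is a presheaf $X$ with functions $f:\Psh(B_f,X)\to X_i$ such
that $\partial f(x)$ is the composite
\[ \partial\bbD^i\xrightarrow{t_f}M_{<f}B_f\xrightarrow{M_{<f}x}M_{<f}X
   \longrightarrow X. \]
These are the algebras of an accessible monad $M=M_\Sigma$, which justifies the
recursion. Indeed, adding $f$ amounts to a pushout of the morphism between the
free monads on $\Psh(B_f,-)\cdot\partial\bbD^i$ and $\Psh(B_f,-)\cdot\bbD^i$, and
limit stages are colimits of chains. Free monads on accessible functors and small
colimits of accessible monads exist, are accessible, and have the expected
algebras~\cite{kelly80}.

The signatures of~\cite{markakis} are those in which the symbols are listed by
dimension and $B_f$ has no elements of dimension greater than that of $f$. For an
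example beyond that bound, take any set of inclusions of presheaves
$K\subseteq L$, and consider presheaves $X$ with a chosen extension to $L$ of
every morphism $K\to X$. They are the algebras of a signature with one symbol of
arity $K$ for each element of $L$ outside $K$. Graphs with a chosen path of
length two parallel to each edge arise in this way, and the symbol for the middle
vertex has an edge as its input.

We do not yet know that $M$ is strongly cartesian, but
Definition~\ref{def:computad} and Lemma~\ref{lem:colimits} apply to it.

\begin{lemma}\label{lem:readability}
  Let $C$ be an $M$-computad.
  \begin{enumerate}
    \item A property holds for all terms if it holds for $f(x)$ whenever it holds
      for the values of $x$, and for a generator whenever it holds for its proper
      faces.
    \item Every term is either a generator or of the form $f(x)$, in exactly one
      way.
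  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $A$ be the subpresheaf of terms all of whose faces have the property. We
  show by induction on $f$ that $A$ is closed under $f$. If $x$ lands in $A$,
  then $f(x)$ has the property, and $\partial f(x)$ lands in $A$ because $A$ is
  an $M_{<f}$-subalgebra. Now (E1) gives the first statement, and with it the
  existence part of the second.

  For uniqueness, let $H_i$ be the disjoint union of $V_i^C$ and the sets
  $\Psh(B_f,C)$ for $f$ of sort $i$. Let $G$ be the presheaf with
  $G_i=\prod_{\delta:j\to i}H_j$. An element of $G_i$ amounts to its boundary
  together with an element of $H_i$, which we call its \emph{head}. We interpret
  the symbols in $X=C\times G$ recursively, so that the projection $q:X\to C$
  preserves them. Namely, $f(x)$ is the element over $f(qx)$ with the boundary
  prescribed by $t_f$ and with head $(f,qx)$. Define a lifting rule on $q$ by
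  giving $\ell(v,a)$ the head $v$. The resulting section $s$ recovers $v$ as the
  head of $s(v)$, and $(f,x)$ as the head of $s(f(x))$.
\end{proof}

\begin{proposition}\label{prop:signature}
  The monad $M$ is strongly cartesian. If an algebra endomorphism of an
  $M$-computad fixes a term, then it fixes every generator in its support.
\end{proposition}
\begin{proof}
  We use both parts of Lemma~\ref{lem:readability} throughout. For
  $p\in(M1)_i$, let $M_pX$ be the fibre of $MX\to M1$ over $p$. If $p$ is a
  generator, then $M_pX$ consists of the generators of sort $i$, so it is
  represented by $\bbD^i$. This also shows that $\eta$ is cartesian. If $p=f(q)$,
  then $M_pX$ is the limit of the sets $M_{q(b)}X$ over $b\in B_f$. A limit of
  representable functors on $\Psh$ is representable, so every $M_p$ is
  representable by induction. When the values of $q$ are generators, $M_p$ is
  represented by $B_f$, so $f$ is an operation of arity $B_f$.

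  To see that $\mu$ is cartesian, we show by induction on $r\in M(M1)$ that for
  every $t\in MX$ over $\mu(r)$, there is a unique $r'\in MMX$ over $r$ with
  $\mu(r')=t$. If $r$ is a generator, then $r'$ must be the generator $\eta(t)$.
  If $r=f(y)$, then $t=f(x)$ for a unique $x$, which lies over $\mu y$. Each pair
  $(y(b),x(b))$ has a unique lift $y'(b)$. Uniqueness makes these lifts
  compatible with faces, and $r'=f(y')$ is the only possible choice.

  The last statement also follows by induction. If an endomorphism $e$ fixes
  $f(x)$, then $f(ex)=f(x)$, so $ex=x$. If it fixes a generator, then it fixes
  its proper faces.
\end{proof}

\begin{corollary}\label{cor:signature}
  The computads of an unbounded signature form the category of presheaves on a
  small direct category. An algebra is cofibrant for the weak factorisation system
  generated by the maps $F\partial\bbD^i\to F\bbD^i$ if and only if it underlies
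  a computad.
\end{corollary}
\begin{proof}
  The monad $M$ is rigid by Proposition~\ref{prop:signature}, so
  Theorem~\ref{thm:main} applies. By the small object argument and
  Proposition~\ref{prop:cells}, cofibrant algebras are the retracts of computads.
  A retract of $C$ is the algebra of fixed points of an idempotent endomorphism
  $e$. Let $S$ be the set of generators fixed by $e$. By
  Proposition~\ref{prop:signature}, $S$ is downwards closed and every fixed term
  lies in $C_S$. Conversely, $e$ fixes $C_S$ by (E1). So the retract is $C_S$.
\end{proof}

\section{Globular operads}\label{sec:operads}

Let $n\leq\omega$ and let $\clI$ be the category of globes of dimension at most
$n$. An \emph{$n$-operad} is a monad $T$ on $\Psh$ with a cartesian morphism to
the strict $n$-category monad~\cite{leinster}. It is strongly cartesian and
bounded, and its arities are globular pasting diagrams. We need one fact about
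the arity $B$ of an operation of dimension $k>0$. Its $k$-cells are arranged in
finite columns, in which the target of each cell is the source of the next. The
image of the source inclusion into $B$ consists of the cells of dimension less
than $k$ that are not the target of a $k$-cell, and it contains the source of the
first cell of each column.

\begin{lemma}\label{lem:cover}
  For every term $t$ of dimension $k>0$,
  \[ \supp t\subseteq\supp(\src t)\cup
     \bigcup_{\substack{v\in\supp t\\ \dim v=k}}\supp v. \]
\end{lemma}
\begin{proof}
  We use structural induction, the case of generators being clear. Let $t=p(x)$
  and let $S$ be the right hand side. Then $S$ contains $\supp x(b)$ for every
  $b$ in the image of the source inclusion. Let $b$ be a $k$-cell such that $S$
  contains $\supp x(\src b)$. By the inductive hypothesis, $S$ contains
  $\supp x(b)$, and hence the support of the target of $x(b)$. Proceeding along
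  each column, we see that $S$ contains $\supp x(b)$ for all $b$.
\end{proof}

Given an algebra $Z$ and a set $V$ over $\Type_kZ$, let $Z[V]$ be obtained by
attaching a $k$-cell for each element of $V$. The \emph{$k$-th slice over $Z$} is
the functor $V\mapsto Z[V]_k$. We call it \emph{$\Sym$-free} when every element
fixed by a permutation $\pi$ of $V$ over $\Type_kZ$ lies in the image of
$Z[V^\pi]_k$, where $V^\pi$ is the set of fixed points. Two choices of $Z$ are
of interest.
\begin{itemize}
  \item Let $\mathbf E_k$ be the algebra freely generated by the terminal algebra
    of the truncation of $T$ below dimension $k$. By its universal property, the
    $k$-th slice over $\mathbf E_k$ is Batanin's $k$-th slice~\cite{batanin02}.
    It is $\Sym$-free when it is strongly regular, since it then has the form
    $V\mapsto\coprod_mA_m\times V^m$.
  \item Let $\one_k$ be the computad obtained by attaching, successively for
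    $j<k$, one generator for each type of sort $j$. As $T$ is bounded, each type
    of sort $j<k$ in $\one_k$ is the boundary of exactly one generator. So
    $\one_k$ is terminal among computads with generators of dimension less
    than $k$.
\end{itemize}
A computad with generators of dimension less than $k$ is freely generated by its
truncation below dimension $k$. It therefore has a natural morphism of algebras
to $\mathbf E_k$, as well as to $\one_k$.

\begin{theorem}\label{thm:slices}
  The computads of an $n$-operad form a presheaf category if and only if the
  $k$-th slice over $\one_k$ is $\Sym$-free for every $k<n$. It is sufficient
  that the $k$-th slice over $\mathbf E_k$ be $\Sym$-free for every $k<n$.
\end{theorem}
\begin{proof}
  Suppose that $T$ is rigid, and let $\pi$ fix $t\in\one_k[V]_k$ with $k<n$. Then
  $\pi$ is an automorphism of the computad $\one_k[V]$ fixing the type $(t,t)$ of
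  sort $k+1$. So it fixes $\supp t$ pointwise, and $t$ lies in $\one_k[V^\pi]$ by
  Lemma~\ref{lem:injective}.

  Conversely, assume either condition. We show by induction on $k<n$ that terms
  of dimension $k$ have no symmetries. Every type consists of such terms, so this
  proves that $T$ is rigid. Let $\sigma$ be an automorphism of $C$ fixing a term
  $t$ of dimension $k$. By boundedness and Proposition~\ref{prop:cells}, we may
  assume that $C=C'[V]$, where $C'$ has generators of dimension less than $k$ and
  $V=V_k^C$. Let $Z$ be $\one_k$ or $\mathbf E_k$, according to the condition
  assumed. The natural morphism $C'\to Z$ is invariant under $\sigma$. It extends
  to $h:C\to Z[V]$ with $h\sigma=\pi h$, where $\pi$ is the permutation of $V$
  over $\Type_kZ$ induced by $\sigma$. Hence $h(t)$ is fixed by $\pi$, and it
  comes from $Z[V^\pi]$.

  Let $\chi:Z[V]\to W(V)$ be the morphism of algebras assigning the empty set to
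  the elements of $Z$ and $\{v\}$ to $v\in V$. The morphisms $\chi h$ and
  $V\cap\supp(-)$ agree on generators, so they are equal. On $Z[V^\pi]$, the
  values of $\chi$ are subsets of $V^\pi$. Therefore $\sigma$ fixes every
  $k$-dimensional generator in $\supp t$, which completes the case $k=0$. For
  $k>0$, it also fixes the sources and targets of those generators and the source
  of $t$. It fixes their supports pointwise by the inductive hypothesis, and so it
  fixes $\supp t$ pointwise by Lemma~\ref{lem:cover}.
\end{proof}

The second statement gives a new proof of Batanin's theorem. Its condition is not
necessary. Henry~\cite{henry} observed that it fails for the operad of non-unital
strict $\omega$-categories, whose computads do form a presheaf category. Slices
over $\mathbf E_k$ identify all cells of lower dimension, which can create
symmetries that occur in no computad. Slices over $\one_k$ do not have this
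defect.

\appendix

\section{Other monads}\label{sec:other}

We finish by showing that Theorem~\ref{thm:main} fails without the hypothesis on
$T$. Let $\clI$ have sorts $0,1,2$ and a single non-identity morphism $1\to2$. A
presheaf is a set $X$ together with a function $Z\to Y$. Every accessible functor
$G:\Set\to\Set$ gives a monad
\[ T(X,\,Z\to Y)=(X,\,Z\to Y\amalg GX), \]
whose unit and multiplication are cartesian. Its computads, defined dimension by
dimension as in~\cite{batanin98,nlab}, consist of three sets $X,Y,Z$ and a
function $Z\to Y\amalg GX$. They form the comma category $\Set\downarrow H$ for
the functor $H(X,Y)=Y\amalg GX$ on $\Set^2$. By the gluing theorems of Carboni and
Johnstone~\cite{cj}, this category is a topos when $H$ preserves pullbacks, and it
is a presheaf category exactly when $H$ is familially representable. If $G1=1$,
the latter forces $G$ to be representable.

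First, let $GX$ be the set of triples $(x,y,z)\in X^3$ with $x=y$ or $y=z$. The
monad is finitary, and an automorphism of a computad that fixes a type fixes every
generator occurring in it. However, $G$ does not preserve products, since it sends
sets with $2$ and $4$ elements to sets with $6$ and $28$ elements. So there are no
symmetries, yet computads do not form a presheaf category.

Second, let $GX$ be the set of sequences in $X$ modulo eventual equality. This
functor preserves finite limits, so $T$ is a cartesian monad and its computads
form a topos. It does not preserve countable products. Indeed, the sequence of
standard basis vectors in $\{0,1\}^{\mathbb N}$ is eventually zero in each
coordinate without being eventually zero. So these computads form a cartesian
closed category that is not a presheaf category.

\end{document}
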